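\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Genericity of Small Overlap Conditions]{On the Genericity of Small Overlap Conditions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites proved that, for a fixed alphabet of at least two letters and a
fixed number of relations, each small overlap condition $C(m)$ is generic
when monoid presentations are stratified by sum length, and exponentially
generic when they are stratified by maximum length. We deduce both
statements, in a few lines each, from one elementary counting lemma. The
versions for semigroups, unordered presentations and ascending
stratifications follow directly. We also show that, for sum length, the
bound given by the lemma is asymptotically exact.
\end{abstract}

\maketitle

\section{Introduction}

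The word problem for finitely presented monoids is undecidable, but this
says little about a presentation chosen at random. The theory of
\textit{generic-case complexity} \cite{KMSS} asks instead what happens for
all but a vanishing proportion of large instances. For monoids, an answer
is provided by the \textit{small overlap conditions} $C(m)$ of Remmers
\cite{Remmers}. Kambites \cite{Kambites} showed that, once the alphabet
(of size at least two) and the number of relations are fixed, each of these
conditions holds generically. The size of a presentation may be measured by
either the sum or the maximum of the lengths of its relation words, and in
the second case the convergence is exponential. From this theorem he deduced
that the generic monoid is torsion-free and, using \cite{KambitesWP}, that
it has word problem solvable in linear time.

The purpose of this article is to give a simpler proof of the genericity
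theorem. The argument in \cite{Kambites} compares the longest piece of a
presentation with its shortest relation word. Long pieces are shown to be
rare for each sequence of relation word lengths, and short relation words
are shown to be rare for each stratification. In each case a cut-off is then
chosen, and the two estimates are combined by averaging over the sequences
of lengths. Similar estimates are standard for random groups; see
\cite[Lemma~3]{AO} and \cite{BNW}.

We shall estimate neither the longest piece nor the shortest relation word,
and shall need no cut-off. We mark $s$ blocks of equal length in a single
relation word, before looking at its letters. If the word is a product of at
most $s$ pieces, then one of these blocks is a piece. Since the blocks lie
in known places, only one position remains to be chosen, that of the second
occurrence. This costs a factor of order $n$ for presentations of size $n$,
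where the bound on the longest piece costs $n^2$. For sum length, that
factor is cancelled by the probability $O(1/n)$ that the word has any given
length, and what remains is a geometric series. The same lemma gives the
maximum length case at once. It replaces Lemmas~1--3, Proposition~1 and
Corollaries~1--2 of \cite{Kambites}.

The individual ingredients have precedents. The fact that a repeated factor
can be recovered from the other letters, even when its occurrences overlap,
underlies \cite[Lemma~1]{Kambites}; we prove it again below. Dividing a word
into blocks so that one of them must survive intact is a familiar device in
approximate string matching \cite{WM}. Summation over the possible lengths
of a relator, as in our treatment of maximum length, is used by Bishop and
Ferov \cite{BF} for groups; they also divide relators into blocks, to obtain
a bound in the opposite direction. Such a summation appears too in the
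recent work of Blachar, Greenfeld and Shideler \cite{BGS}, who establish
$C(m)$ in a density model for semigroups by counting whole factorisations
into pieces and controlling their overlaps. The models in \cite{BF,BGS}
bound the length of each word, rather than fixing the sum. None of our
proofs depends on a cited result.

Section~\ref{sec_defs} fixes terminology, and Section~\ref{sec_main}
contains the whole proof of the two main theorems. In
Section~\ref{sec_other} we extend them to the other conventions considered
in \cite{Kambites}. Section~\ref{sec_rate} is a supplement, in which we find
the exact rate of convergence for sum length.

\section{Generic Sets and Small Overlap Conditions}\label{sec_defs}

A \textit{stratification} of a set is a sequence of finite subsets $S_n$,
the \textit{strata}, which together cover it. A property is \textit{generic}
if the proportion of members of $S_n$ lacking it tends to zero, and
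\textit{exponentially generic} if this proportion is $O(\rho^n)$ for some
$0<\rho<1$.

Throughout, $A$ is a finite alphabet of size $a\geq2$, $k$ is a positive
integer, and $r=2k$. A \textit{presentation} means an ordered monoid
presentation
$$\langle A \mid w_1=w_2,\ \dots,\ w_{r-1}=w_r\rangle,$$
which we identify with the sequence $(w_1,\dots,w_r)$ of its
\textit{relation words}. These are arbitrary, possibly empty, words over
$A$. In the \textit{sum length stratification}, $S_n$ consists of the
presentations with $\sum_i|w_i|=n$. In the \textit{maximum length
stratification}, it consists of those with $\max_i|w_i|=n$.

A \textit{piece} is a word with at least two occurrences as a factor of the
relation words. The occurrences may lie in $w_i$ and $w_j$ with $i\neq j$,
or at different, possibly overlapping, places in one $w_i$. The condition
$C(m)$ requires that no relation word be a product of fewer than $m$ pieces,
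the empty word being the product of none. As in \cite{Kambites}, a relation
word listed twice counts as a piece. This is the stronger of the two
conventions compared in \cite{KambitesNote}, so genericity follows for both.

\section{Generic Monoid Presentations}\label{sec_main}

Since $C(m+1)$ implies $C(m)$, it is enough to treat $C(s+1)$ for a fixed
integer $s\geq1$. Call a presentation \textit{bad} if $w_1$ is a product of
at most $s$ pieces. For a uniformly random member of $S_n$, in either
stratification and with $n\geq1$, put
$$q_\ell=\Pr(|w_1|=\ell), \qquad
p_\ell=\Pr(|w_1|=\ell \text{ and the presentation is bad}),$$
and let $\varepsilon_n$ be the probability that $C(s+1)$ fails. Permuting
the relation words preserves $S_n$, so
\begin{equation}\label{eq_union}
\varepsilon_n \ \leq \ r\sum_{\ell=0}^{n}p_\ell .
\end{equation}

\begin{lemma}\label{lemma_block}
If every member of $S_n$ has sum length at most $N$, then
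$$p_\ell \ \leq \ sN a^{-\lfloor \ell/s\rfloor}\,q_\ell .$$
\end{lemma}
\begin{proof}
Let $t=\lfloor \ell/s\rfloor$. As $p_\ell\leq q_\ell$, we may assume that
$t\geq1$. Consider the members of $S_n$ with $|w_1|=\ell$, and divide the
first $st$ positions of $w_1$ into $s$ blocks of length $t$. A factorisation
into at most $s$ pieces cuts $w_1$ at most $s-1$ times, and so leaves some
block uncut. That block lies in a piece, and is therefore a piece itself.

Now fix one block, and fix everything in the presentation except the letters
in that block. It suffices to show that at most $N$ of the $a^t$ ways of
filling the block make it a piece. A second occurrence has at most $N$
possible starting positions in $w_1\cdots w_r=x_1x_2\cdots$, and each
position allows at most one filling. Indeed, if it is displaced from the
block by $d\neq0$, then $x_i=x_{i+d}$ for every position $i$ in the block.
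Hence $x_i$ is the fixed letter at the first of the positions
$i+d,i+2d,\dots$ lying outside the block.
\end{proof}

To obtain Theorems~1 and~2 of \cite{Kambites}, it remains only to bound
$q_\ell$.

\begin{theorem}[Kambites]\label{thm_sum}
For every $m\geq1$, the condition $C(m)$ is generic among $A$-generated,
$k$-relation monoid presentations stratified by sum length.
\end{theorem}
\begin{proof}
Write a presentation as $w_1\#w_2\#\cdots\#w_r$, where $\#$ is a new symbol.
Then $S_n$ is the set of all strings made of $n$ letters and $r-1$ copies of
$\#$. By symmetry every position is equally likely to hold $\#$, and if
$|w_1|=\ell$ then position $\ell+1$ does so. Thus
$q_\ell\leq (r-1)/(n+r-1)\leq(r-1)/n$. From $p_\ell\leq q_\ell$ and
Lemma~\ref{lemma_block} with $N=n$, we get
\begin{equation}\label{eq_two}
p_\ell \ \leq \ \frac{r-1}{n}
\qquad\text{and}\qquad
p_\ell \ \leq \ (r-1)s\,a^{-\lfloor \ell/s\rfloor}.
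\end{equation}
The first bound tends to zero, while the second is summable over $\ell$ and
independent of $n$. By dominated convergence, the sum in \eqref{eq_union}
tends to zero.
\end{proof}

\begin{theorem}[Kambites]\label{thm_max}
For every $m\geq1$, the condition $C(m)$ is exponentially generic among
$A$-generated, $k$-relation monoid presentations stratified by maximum
length.
\end{theorem}
\begin{proof}
Let $M$ be the number of $(r-1)$-tuples of words of length at most $n$. At
most $a^\ell M$ members of $S_n$ have $|w_1|=\ell$, and exactly $a^nM$ have
$|w_1|=n$, so $q_\ell\leq a^{\ell-n}$. Since $\ell-\lfloor \ell/s\rfloor$ is
non-decreasing in $\ell$, Lemma~\ref{lemma_block} with $N=rn$ gives, for
$\ell\leq n$,
$$p_\ell \ \leq \ srn\,a^{\ell-\lfloor \ell/s\rfloor-n}
\ \leq \ srn\,a^{-\lfloor n/s\rfloor}.$$
By \eqref{eq_union} we have
$\varepsilon_n\leq sr^2n(n+1)a^{-\lfloor n/s\rfloor}$, which decays
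exponentially.
\end{proof}

\section{Other Stratifications}\label{sec_other}

Three variations are considered in \cite{Kambites}. One may use the
\textit{ascending} strata $B_n=\bigcup_{j\leq n}S_j$. One may restrict
attention to \textit{semigroup presentations}, in which all relation words
are non-empty. Finally, one may use \textit{unordered presentations}, which
are sets of $k$ unordered pairs of words; their sizes and small overlap
conditions are those of any ordering. There these variations are handled by
general results on the transfer of generic sets. For small overlap
conditions a direct count is enough.

\begin{theorem}\label{thm_other}
Theorems~\ref{thm_sum} and~\ref{thm_max} remain true under any combination
of these three variations.
\end{theorem}
\begin{proof}
We begin with ascending strata. In either stratification, appending a letter
to the first relation word of greatest length defines a map
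$S_j\times A\to S_{j+1}$. It is injective, because the altered word becomes
the unique longest one. Hence $|S_j|\leq a^{j-n}|S_n|$ for $j\leq n$, and
the proportion of $B_n$ failing $C(s+1)$ is at most
$$\sum_{j=0}^n a^{j-n}\varepsilon_j \ \leq \
2a^{-n/2}+2\max_{n/2\leq j\leq n}\varepsilon_j,$$
where $\varepsilon_0=1$. This tends to zero, and does so exponentially if
$\varepsilon_n$ does.

Now let $G$ and $F$ count the members of $S_n$ (or of $B_n$) which
respectively satisfy and fail $C(s+1)$. Let $G'$ and $F'$ be the
corresponding counts for semigroup, unordered monoid, or unordered semigroup
presentations. Choosing an ordering where necessary shows that $F'\leq F$.
A presentation satisfying $C(s+1)$ has non-empty and pairwise distinct
relation words, so it is a semigroup presentation, and it still has $k$
relations when the order is forgotten. An unordered presentation has at most
$2^kk!$ orderings, so $G'\geq G/(2^kk!)$. For large $n$ we have $G\geq F$,
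and therefore
$$\frac{F'}{F'+G'} \ \leq \ 2^kk!\,\frac{F}{G}
\ \leq \ 2^{k+1}k!\,\frac{F}{F+G}.$$
Thus the proportion of failures grows by at most a constant factor.
\end{proof}

\section{The Rate of Convergence}\label{sec_rate}

Kambites remarks that his proof for sum length gives a rate of roughly
$(\log_a n)/n$, and suggests that fast convergence is impossible. We finish
by showing that \eqref{eq_two} gives the true rate, including the leading
constant. This section is not needed for the preceding results.

\begin{theorem}\label{thm_rate}
For fixed $m\geq2$, the proportion of $A$-generated, $k$-relation monoid
presentations of sum length $n$ which fail $C(m)$ is asymptotic to
$$2k(2k-1)(m-1)\,\frac{\log_a n}{n}.$$
\end{theorem}
\begin{proof}
Put $s=m-1$ and $L=\log_a n$. In \eqref{eq_union}, use the first bound of
\eqref{eq_two} for $\ell<s\lceil L\rceil$ and the second for all other
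$\ell$. This gives
$$\varepsilon_n \ \leq \
r(r-1)\Bigg(\frac{s\lceil L\rceil}{n}+s^2\sum_{j\geq\lceil L\rceil}a^{-j}\Bigg)
\ \leq \ r(r-1)s\,\frac{\lceil L\rceil+2s}{n},$$
which is the required upper bound.

For the lower bound, let $n$ be large and put
$t=\lfloor L-3\log_a L\rfloor$, so that $t\sim L$ and $a^t\leq n/L^3$. Call
a word \textit{short} if its length is less than $st$. There are
$\binom{n+r-1}{r-1}\sim n^{r-1}/(r-1)!$ possible sequences of relation word
lengths, all equally likely. The number of them giving exactly one short
word is
$$r\sum_{\ell=0}^{st-1}\binom{n-\ell-(r-1)st+r-2}{r-2}
\ \sim \ rst\,\frac{n^{r-2}}{(r-2)!}.$$
So the probability of having exactly one short word is asymptotic to
$r(r-1)sL/n$.

Fix such a sequence of lengths; the letters are then independent and
uniform. Choose $i$ with $|w_i|\geq n/r$. This word is not the short one,
and it contains $\lfloor n/(rt)\rfloor$ disjoint blocks of length $t$. The
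probability that some word of length $t$ is not a factor of $w_i$ is
therefore at most
$$a^t(1-a^{-t})^{\lfloor n/(rt)\rfloor}
\ \leq \ n\exp\Big(-\frac{L^3}{n}\Big\lfloor\frac{n}{rt}\Big\rfloor\Big)
\ = \ n\exp\big(-(1+o(1))L^2/r\big),$$
which tends to zero uniformly in the sequence of lengths. Outside this
event, every factor of the short word of length at most $t$ also occurs in
$w_i$, and so is a piece. The short word is then a product of at most $s$
pieces. Hence $\varepsilon_n\geq(1-o(1))\,r(r-1)sL/n$, as required.
\end{proof}

\end{document}
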